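\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Sharp mixed weak type inequalities]{Sharp mixed weak type inequalities for operators with bilinear sparse bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iba\~nez-Firnkorn and Rivera-R\'ios proved mixed weak type inequalities for operators with a bilinear sparse bound, assuming $u\in A_1\cap RH_{2r-1}$ and $v\in A_\infty(u)$. We prove them for all $u\in A_1\cap RH_r$ and all $v\in A_\infty$, in $\R^n$ and in spaces of homogeneous type, and for commutators as well. We show that the class of weights $u$ and the dependence on both weights are optimal. In particular, the sharp constant in Sawyer's inequality, for the maximal operator and for the Hilbert transform, is of order $[u]_{A_1}^2[v]_{A_1}$. This answers a question of Ombrosi, P\'erez and Recchi and disproves their conjectured bound.
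\end{abstract}

\maketitle

\section{Introduction}

Mixed weak type inequalities go back to Muckenhoupt and Wheeden \cite{MW77}, who studied endpoint estimates with a weight inside the level set. Sawyer \cite{S85} considered the inequality
\begin{equation}\label{mixed}
uv\left(\left\{x:\frac{|T(fv)(x)|}{v(x)}>\lambda\right\}\right)\le C\int\frac{|f|}{\lambda}\,uv,\qquad\lambda>0,
\end{equation}
and proved it for $u,v\in A_1$ when $T$ is the Hardy--Littlewood maximal operator $M$ on the line. Cruz-Uribe, Martell and P\'erez \cite{CUMP05} extended it to $\R^n$ and to Calder\'on--Zygmund operators. Li, Ombrosi and P\'erez \cite{LOP19} reached $u\in A_1$, $v\in A_\infty$; see \cite{OR23} for commutators. For singular integrals, the result of \cite{LOP19} rests on the Coifman--Fefferman inequality between $T$ and $M$, which is not available for operators with a limited range of weighted estimates.

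Iba\~nez-Firnkorn and Rivera-R\'ios \cite{IR22}, building on \cite{CRR20}, treated such operators under the sparse bound \eqref{sparse} below. They require $u\in A_1\cap RH_{2r-1}$ and $v\in A_p(u)$, which forces $uv\in A_\infty$. For $u\in A_1\cap RH_r$, the particular cases $v=1$ and $v=u^{r-1}$ are covered by \cite{FN19} and \cite{NS24}.

Ombrosi, P\'erez and Recchi \cite{OPR16} asked for the sharp size of $C$ in \eqref{mixed} when $T=M$ and $u,v\in A_1$. They conjectured $C\lesssim[u]_{A_1}[v]_{A_1}$. The best bound we know of is
\[
C\lesssim[u]_{A_1}[v]_{A_\infty}\big([u]_{A_1}[v]_{A_\infty}+\log[v]_{A_1}\big)\lesssim[u]_{A_1}^2[v]_{A_1}^2,
\]
from \cite{LOP19}. For $u=1$ and Calder\'on--Zygmund operators, \cite{CRR20} gives $C\lesssim[v]_{A_\infty}\log(e+[v]_{A_p})$, and Os\k{e}kowski recently proved $C\lesssim[v]_{A_1}$ (see the account in \cite{RR26}). For $v=u^{-1}$ the sharp bound is $[u]_{A_1}^2$, by \cite{LLOR}.

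In this paper we remove from the results of \cite{IR22} both the extra reverse H\"older condition on $u$ and the relation between $u$ and $v$, and we determine the optimal constant. All estimates are stated for $f$ such that $fv$ is bounded and has bounded support. These functions are dense in $L^1(uv)$.

\subsection{Results in the euclidean setting}
Fix a Young function $A$, dyadic lattices $\D_1,\dots,\D_\ell$ and $\eta\in(0,1)$. We assume that for all bounded $f,g$ with bounded support there are $\eta$-sparse families $\Sp_j\subset\D_j$ such that
\begin{equation}\label{sparse}
\left|\int Tf\,g\right|\le c_T\sum_{j=1}^\ell\sum_{Q\in\Sp_j}\av{f}_Q\|g\|_{A,Q}|Q|.
\end{equation}
Here $\av f_Q$ is the mean of $|f|$ over $Q$. The remaining notation is recalled in Section \ref{sec:prelim}.

\begin{teo}\label{thm:main}
Let $1\le p,r<\infty$, let $A\in B_\rho$ for all $\rho>r$, and let $T$ satisfy \eqref{sparse}. If $u\in A_1\cap RH_r$ and $v\in A_p$, then \eqref{mixed} holds with $C=c\,c_T\,C_{u,v}$, where $c=c(n,p,r,\ell,\eta)$ and
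\begin{equation}\label{refined}
C_{u,v}=\kappa_u[u^r]_{A_1}^{1/r}[v]_{A_\infty}\left([u^r]_{A_\infty}+\log^+\frac{[v]_{A_p}}{[v]_{A_\infty}}\right).
\end{equation}
In particular, one may take
\begin{equation}\label{clean}
C_{u,v}=\kappa_u[u^r]_{A_1}^{1/r}[u^r]_{A_\infty}[v]_{A_p}.
\end{equation}
The number $\kappa_u\ge1$ is defined in \eqref{kappa}. If $A(t)=t^r(1+\log^+t)^\gamma$ with $\gamma\ge0$, then $\kappa_u\lesssim[u^r]_{A_\infty}^{\gamma/r}$. The same estimates hold for $T=M$, with $r=\kappa_u=c_T=1$.
\end{teo}

The next theorem shows that the constant and the condition on $u$ are optimal.

\begin{teo}\label{thm:sharp}
Let $n=1$, $r\ge1$, $\gamma\ge0$ and $A(t)=t^r(1+\log^+t)^\gamma$. Let $\mathcal T_A$ be the class of linear operators that satisfy \eqref{sparse}, for some lattice, with $c_T=\ell=1$ and $\eta=\frac12$.
\begin{enumerate}
\item[(a)] Let $V,W$ be positive integers, $N\ge W$ and $V\le L\le4^V$. There are weights with
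\[
[u^r]_{A_1}\lesssim N,\qquad[u^r]_{A_\infty}\lesssim W,\qquad[v]_{A_1}\lesssim L,\qquad[v]_{A_\infty}\lesssim V,
\]
and $T\in\mathcal T_A$, for which every admissible constant in \eqref{mixed} satisfies
\[
C\gtrsim W^{\gamma/r}N^{1/r}\,V\Big(W+\log\frac LV\Big).
\]
The implicit constants depend only on $r$ and $\gamma$. If $r=1$ and $\gamma=0$, the same lower bound holds for the Hilbert transform $H$, for $M$ and for the dyadic maximal operator.
\item[(b)] Let $\gamma=0$ and let $u$ be a weight. Suppose that for each $v\in A_1$ inequality \eqref{mixed} holds uniformly in $T\in\mathcal T_A$. Then $u\in A_1\cap RH_r$.
\end{enumerate}
\end{teo}

Since $[v]_{A_p}\le[v]_{A_1}$, the choice $L=V$ shows that \eqref{clean} is optimal in its three characteristics simultaneously, for every $p$. Larger values of $L$ show that the logarithm in \eqref{refined} is needed.

We turn to commutators. Let ${\bf b}=(b_1,\dots,b_m)$ with $b_i\in\mathrm{Osc}_{\exp L^{r_i}}$ and $r_i\ge1$. Put $\|{\bf b}\|=\prod_i\|b_i\|_{\mathrm{Osc}_{\exp L^{r_i}}}$ and $T_{\bf b}=[b_m,\dots[b_1,T]\dots]$. For $\sigma\subset\{1,\dots,m\}$, with complement $\sigma'$, let $|b-b_Q|_\sigma=\prod_{i\in\sigma}|b_i-(b_i)_Q|$, where $(b_i)_Q$ is the mean of $b_i$ over $Q$. As in \cite{IR22}, we assume the following analogue of \eqref{sparse}:
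\begin{equation}\label{sparseb}
\left|\int T_{\bf b}f\,g\right|\le c_T\sum_{j=1}^\ell\sum_\sigma\sum_{Q\in\Sp_j}\av{f|b-b_Q|_\sigma}_Q\,\big\|g|b-b_Q|_{\sigma'}\big\|_{A,Q}|Q|.
\end{equation}
We write $\varphi_\beta(t)=t(1+\log^+t)^\beta$.

\begin{teo}\label{thm:comm}
Let $p,r,A,u,v$ be as in Theorem \ref{thm:main}, let $\beta=\sum_i1/r_i$, and assume \eqref{sparseb}. Then
\begin{equation}\label{mixedb}
uv\left(\left\{x:\frac{|T_{\bf b}(fv)(x)|}{v(x)}>\lambda\right\}\right)\le c\,C_{u,v}\int\varphi_\beta\left(\frac{|f|\,\|{\bf b}\|}{\lambda}\right)uv,
\end{equation}
where $c$ does not depend on the weights and
\begin{equation}\label{cleanb}
C_{u,v}=\kappa_u[u^r]_{A_1}^{1/r}[u^r]_{A_\infty}[v]_{A_p}^{1+\beta}\Big([u^r]_{A_\infty}+\log\big(\kappa_u[v]_{A_p}\big)\Big)^\beta.
\end{equation}
For the iterated commutator $H_b^m$ with $b\in BMO$, this gives the bound
\[
[u]_{A_1}^2[v]_{A_p}^{1+m}\big([u]_{A_1}+\log[v]_{A_p}\big)^m.
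\]
If $p>1$, the latter is optimal as a function of $[u]_{A_1}$ and $[v]_{A_p}$.
\end{teo}

\subsection{Results in spaces of homogeneous type}
Let $(X,d,\mu)$ be a quasi-metric space with a doubling Borel measure. As in \cite{IR22}, we assume that balls are Borel sets of finite positive measure and that the Lebesgue differentiation theorem holds. The characteristics of weights are defined with balls. Conditions \eqref{sparse} and \eqref{sparseb} are read with dyadic systems $\D_j$ in $X$ and with $\mu(Q)$ in place of $|Q|$.

\begin{teo}\label{thm:X}
Let $1\le p,r<\infty$, let $A\in B_\rho$ for all $\rho>r$, and let $u^r\in A_1$ and $v\in A_p$ on $X$.
\begin{enumerate}
\item[(a)] If \eqref{sparse} holds, then so does \eqref{mixed}, with $C=c\,C_{u,v}$ and $C_{u,v}$ as in \eqref{clean}.
\item[(b)] If \eqref{sparseb} holds, then so does \eqref{mixedb}, with $C_{u,v}$ as in \eqref{cleanb}.
\end{enumerate}
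In both cases $c$ does not depend on the weights.
\end{teo}

Thus, in contrast with \cite{IR22}, no further power of a characteristic appears on passing from $\R^n$ to $X$.

\begin{remark}
If $u\in A_1$ and $v\in A_p(u)$, then $uv\in A_p$, and H\"older's inequality gives $[v]_{A_{p+1}}\le[u]_{A_1}[uv]_{A_p}$. Hence every pair admitted in \cite{IR22} is admitted here. In our range, however, $uv$ need not even be locally integrable.

The constants in \cite{IR22} involve the joint characteristics $[uv]_{A_\infty}$ and $[v]_{A_p(u)}$, and we do not claim that ours is smaller for each individual pair. Optimality refers to the characteristics in \eqref{refined}. Special pairs, such as those in \cite{NS24}, can obey better bounds.
\end{remark}

Section \ref{sec:prelim} collects the preliminaries and Section \ref{sec:proofs} contains the proofs. In Section \ref{sec:appl} we apply the results to concrete operators and discuss three conjectures from \cite{OPR16,LOP19}.

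\section{Preliminaries}\label{sec:prelim}

We treat both settings together, with $\mu$ the Lebesgue measure when $X=\R^n$. Integrals are taken with respect to $\mu$, and
\[
\av h_{\rho,Q}=\Big(\frac1{\mu(Q)}\int_Q|h|^\rho\Big)^{1/\rho},\qquad\av h_Q=\av h_{1,Q}.
\]

\subsection{Dyadic structures}\label{sec:dyadic}
A dyadic system $\D$ is a dyadic lattice \cite{LN19} in $\R^n$, or a system of cubes as in \cite{HK12} in $X$. It is countable, and any two of its cubes are nested or disjoint. Each cube $Q$ lies in a ball of measure at most $c_X\mu(Q)$. If $Q$ is strictly contained in another cube, there is a smallest such cube, its parent, and the parent has measure at most $c_X\mu(Q)$. There are finitely many \emph{adjacent} systems such that every ball lies in a cube of comparable measure from one of them \cite{LN19,HK12}. We put $\D(R)=\{Q\in\D:Q\subset R\}$ and $M_Rh=\sup_{Q\in\D(R)}\av h_Q\chi_Q$.

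A family is $\eta$-sparse if its cubes $Q$ have pairwise disjoint subsets of measure at least $\eta\mu(Q)$. We regard cubes as sets. In $X$ a set may belong to several generations, but it occurs at most $1/\eta$ times in a sparse family, so this only affects constants.

A family $\F\subset\D$ is $\Lambda$-Carleson if $\sum_{Q\in\F,\,Q\subset P}\mu(Q)\le\Lambda\mu(P)$ for all $P\in\F$. An $\eta$-sparse family is $\eta^{-1}$-Carleson. The following facts are standard.

\begin{lemma}\label{lem:carl}
Let $\F\subset\D(R)$ be finite and $\Lambda$-Carleson, let $a_Q\ge0$ and let $\rho>1$. Then
\begin{align}
\sum_{Q\in\F}a_Q\mu(Q)&\le\Lambda\int\max_{Q\in\F}a_Q\chi_Q,\label{c1}\\
\int\Big(\sum_{Q\in\F}\chi_Q\Big)^2&\le2\Lambda\sum_{Q\in\F}\mu(Q),\label{c2}\\
\sum_{Q\in\F}\av h_{\rho,Q}\mu(Q)&\le\Lambda\rho'\av h_{\rho,R}\mu(R).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Summing over maximal cubes, every subfamily of $\F$ satisfies $\sum\mu(Q)\le\Lambda\mu(\bigcup Q)$. Apply this to $\{Q:a_Q>t\}$ and integrate in $t$ to get \eqref{c1}. The left side of \eqref{c2} is at most $2\sum_{P\in\F}\sum_{Q\in\F,\,Q\subset P}\mu(Q)$. For \eqref{c3}, use \eqref{c1} and the fact that $\{\max_Q\av h_{\rho,Q}\chi_Q>t\}$ has measure at most $\mu(R)\min\{1,(\av h_{\rho,R}/t)^\rho\}$.
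\end{proof}

\subsection{Weights}
A weight is a locally integrable function that is positive almost everywhere. With suprema over balls (over cubes in $\R^n$), we set
\begin{gather*}
[w]_{A_1}=\sup_B\frac{\av w_B}{\essinf_Bw},\qquad
[w]_{A_p}=\sup_B\av w_B\av{w^{-\frac1{p-1}}}_B^{p-1},\\
[w]_{A_\infty}=\sup_B\frac1{w(B)}\int_BM(w\chi_B).
\end{gather*}
As usual, $A_\infty=\bigcup_pA_p$, and $w\in RH_r$ means $\av w_{r,B}\lesssim\av w_B$. Directly from the definitions, $u\in A_1\cap RH_r$ if and only if $u^r\in A_1$.

We use the sharp reverse H\"older inequality of \cite{HP13,HPR12}. It provides $\tau,c\ge1$, depending only on the space, such that $\av w_{t,B}\le c\av w_{cB}$ for all $w\in A_\infty$ and all balls $B$, where $t=1+1/(\tau[w]_{A_\infty})$. Given $u^r\in A_1$, put
\[
\rho_i=r\Big(1+\frac{i}{3\tau[u^r]_{A_\infty}}\Big),\qquad i=1,2,3.
\]
Let $M_su=\sup_Q\av u_{s,Q}\chi_Q$, where $Q$ runs over the dyadic systems under consideration. Applying the reverse H\"older inequality to $u^r$, we get
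\begin{equation}\label{Ms}
M_{\rho_3}u\lesssim[u^r]_{A_1}^{1/r}u\ \text{ a.e.},\qquad\text{while}\qquad
\Big(\frac1{\rho_i}-\frac1{\rho_j}\Big)^{-1}\simeq[u^r]_{A_\infty}\quad(i<j).
\end{equation}

Of the weight $v\in A_p$ we use only two properties. For every dyadic cube $Q$ and every $t>0$,
\begin{align}
\int_QM_Qv&\le V\,v(Q),\label{V1}\\
\mu\big(Q\cap\{v\le t\av v_Q\}\big)&\le(Lt)^{1/p}\mu(Q).\label{V2}
\end{align}
In $\R^n$ we take $V=[v]_{A_\infty}$ and $L=[v]_{A_p}$; then $V\lesssim L$ by \cite{HP13}. In $X$ we take $L=c_X^p[v]_{A_p}$ and $V=4L$.

In both cases $L$ bounds the $A_p$ characteristic over cubes. Hence $(\mu(E)/\mu(Q))^p\le Lv(E)/v(Q)$ for $E\subset Q$, which gives \eqref{V2}. To check \eqref{V1} in $X$, note that $\av v_P\le L\av{v^{1/2}}_P^2$ for every cube $P$, by Jensen's inequality. Thus $M_Qv\le L(M_Qv^{1/2})^2$, and Doob's $L^2$ inequality applies.

The next lemma is needed only for commutators. It is the dyadic reverse H\"older inequality of \cite{HPR12}; we repeat their argument to make clear that it is valid in $X$.

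\begin{lemma}\label{lem:RH}
If \eqref{V1} holds and $\delta=1/(2c_XV)$, then $\av v_{1+\delta,Q}\le2\av v_Q$ for every dyadic cube $Q$.
\end{lemma}

\begin{proof}
Assume $\av v_Q=1$ and put $h=M_Qv$, so that $h\ge1$ on $Q$. For $t\ge1$, the set $\{h>t\}$ is the union of the maximal cubes $P\subsetneq Q$ with $\av v_P>t$. Each of them satisfies $\av v_P\le c_Xt$, and $h=M_Pv$ on $P$. Therefore
\[
v(\{h>t\})\le c_Xt\,\mu(\{h>t\}),\qquad\int_{\{h>t\}}h\le c_XVt\,\mu(\{h>t\}).
\]
Let $h_k=\min\{h,k\}$. Multiplying the second inequality by $\delta t^{\delta-1}$ and integrating over $(1,k)$ gives
\[
\av{h_k^{1+\delta}}_Q\le\av{h_k^\delta h}_Q\le V+\delta c_XV\av{h_k^{1+\delta}}_Q.
\]
Hence $\av{h^{1+\delta}}_Q\le2V$. In the same way, the first inequality gives $\av{h^\delta v}_Q\le1+2\delta c_XV=2$. Finally, $v\le h$ a.e.\ on $Q$.
\end{proof}

\subsection{Young functions and Orlicz averages}
For a Young function $A$ and a weight $w$, let
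\[
\|f\|_{A(w),Q}=\inf\Big\{\lambda>0:\int_QA(|f|/\lambda)\,w\le w(Q)\Big\}.
\]
We omit $w$ when $w=1$. We write $A\in B_\rho$ if $\int_1^\infty A(t)t^{-\rho-1}\,dt<\infty$. In that case $A(t)=O(t^\rho)$ at infinity, so there is a least number $\kappa_A(\rho)\ge1$ with $A(t)\le1+(\kappa_A(\rho)t)^\rho$ for all $t\geq0$. By convexity,
\begin{equation}\label{kappa}
\|g\|_{A,Q}\le2\kappa_u\av g_{\rho_1,Q},\qquad\text{where }\kappa_u:=\kappa_A(\rho_1).
\end{equation}
For $t\ge1$ and $0<\epsilon\le1$ we have $(1+\log t)^\gamma\le c_\gamma\epsilon^{-\gamma}t^\epsilon$. This gives the bound for $\kappa_u$ stated in Theorem \ref{thm:main}. We shall also use that $\varphi_\beta(st)\le\varphi_\beta(s)\varphi_\beta(t)$.

Finally, $\|b\|_{\mathrm{Osc}_{\exp L^{r_i}}}=\sup_B\|b-b_B\|_{\exp L^{r_i},B}$, where the Young function is $e^{t^{r_i}}-1$. Up to a constant, this quantity also controls the supremum over dyadic cubes.

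\begin{lemma}\label{lem:osc}
Let $\|b_i\|_{\mathrm{Osc}_{\exp L^{r_i}}}=1$ for all $i$, and put $\beta_\sigma=\sum_{i\in\sigma}1/r_i$. For every dyadic cube $Q$ and every $t\ge1$,
\[
\av{|b-b_Q|_\sigma}_{t,Q}\lesssim t^{\beta_\sigma},\qquad
\av{fv|b-b_Q|_\sigma}_Q\lesssim V^{\beta_\sigma}\av v_Q\|f\|_{\varphi_{\beta_\sigma}(v),Q}.
\]
\end{lemma}

\begin{proof}
For a suitable constant $c$, the function $y=c^{-1}\max_i|b_i-(b_i)_Q|^{r_i}$ satisfies $\av{e^y}_Q\le2m$. With $z=y/t$ we have $|b-b_Q|_\sigma\lesssim t^{\beta_\sigma}z^{\beta_\sigma}$. Since $z^{\beta_\sigma}\lesssim e^z$, the first estimate follows.

Now take $t=(1+\delta)'\simeq V$, with $\delta$ as in Lemma \ref{lem:RH}. H\"older's inequality gives $\int_Qe^zv\le4m\,v(Q)$. For $a\ge0$ we have $az^{\beta_\sigma}\lesssim\varphi_{\beta_\sigma}(a)+e^z$, as one sees by separating the cases $a\ge e^{z/2}$ and $a<e^{z/2}$. Apply this with $a=|f|/\|f\|_{\varphi_{\beta_\sigma}(v),Q}$ and integrate against $v$ over $Q$.
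\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Scheme of the proofs}\label{sec:scheme}
Fix a dyadic system $\D$, a weight $v$ satisfying \eqref{V1} and \eqref{V2}, and an \emph{arbitrary} weight $u$. Fix also $s>1$, $K\ge1$, $\beta\ge0$ and a function $f$ such that
\[
\mathcal I=\int\varphi_\beta(|f|)\,v\,M_su<\infty.
\]
For $Q\in\D$ put
\[
\alpha_Q=K\av v_Q\|f\|_{\varphi_\beta(v),Q}.
\]
These numbers are finite, and $\alpha_Q=K\av{fv}_Q$ when $\beta=0$. Cubes with $\alpha_Q=0$ play no role and are discarded. Let $k(Q)$ be the integer with $2^{k(Q)}\le\alpha_Q<2^{k(Q)+1}$. For $J\ge1$ set
\[
\Gamma(J)=KV\Big(J+\log^+\frac LV\Big)\big(J+\log(KL)\big)^\beta.
\]
Note that $\Gamma(tJ)\le t^{1+\beta}\Gamma(J)$ for $t\ge1$.

As in \cite{CRR20,IR22}, we remove an exceptional set from the level set, test the sparse bound on the remaining set $G$, and absorb a small multiple of $uv(G)$. We cannot use averages with respect to $uv$, so our exceptional set is
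\[
\Omega=\bigcup_{Q\in\D}\{x\in Q:v(x)<\alpha_Q\}.
\]
Both $\Omega$ and $G$ will be controlled through the sets
\[
E_Q^J=\{x\in Q:2^{-J}\alpha_Q\le v(x)\le2^J\alpha_Q\}.
\]
Following \cite{LOP19}, we split a family $\F\subset\D$ into the layers
\[
\F_l=\{Q\in\F:2^l\av v_Q\le\alpha_Q<2^{l+1}\av v_Q\},\qquad l\in\mathbb Z,
\]
and use \eqref{V2} to obtain decay when $2^l$ is small compared with $1/L$. Lemma \ref{lem:key} below gives decay as soon as $2^l$ is large compared with $1/V$. Only about $\log(L/V)$ layers lie between these thresholds, and this is why \eqref{clean} has no logarithm.

\subsection{Lemmata}
In this subsection $c$ depends only on $p$ and $\beta$, unless stated otherwise.

\begin{lemma}\label{lem:key}
Let $\F\subset\D(R)$ be finite and $\Lambda$-Carleson, and let $t>0$. Then $\sum_{Q\in\F}v(Q)\le\Lambda Vv(R)$, and
\[
\sum_{Q\in\F}\av v_Q\,\mu\big(Q\cap\{v\ge t\av v_Q\}\big)\le4\Lambda\Big(\frac Vt\Big)^{1/2}v(R).
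\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{c1} and \eqref{V1}. Let $n_k$ be the sum of $\chi_Q$ over the cubes $Q\in\F$ with $2^k\le\av v_Q<2^{k+1}$. By \eqref{c2} and the first claim,
\[
\sum_k2^k\int n_k^2\le2\Lambda\sum_{Q\in\F}v(Q)\le2\Lambda^2Vv(R).
\]
Summing a geometric series pointwise, we also have
\[
\sum_k2^k\mu\big(R\cap\{v\ge t2^k\}\big)\le\frac2t\,v(R).
\]
The sum in the statement is at most $2\sum_k2^k\int_{R\cap\{v\ge t2^k\}}n_k$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:window}
Let $1\le\rho<s$ and $J\ge(1/\rho-1/s)^{-1}$. Let $\F\subset\D$ be a finite family whose layers $\F_l$ are all $\Lambda$-Carleson. Then
\[
\sum_{Q\in\F}\alpha_Q\av{u\chi_{E_Q^J}}_{\rho,Q}\,\mu(Q)\le c\Lambda\,\Gamma(J)\,\mathcal I.
\]
\end{lemma}

\begin{proof}
Let $d_Q=\mu(E_Q^J)/\mu(Q)$. By H\"older's inequality, $\av{u\chi_{E_Q^J}}_{\rho,Q}\le\av u_{s,Q}d_Q^{1/J}$. Put
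\begin{gather*}
l_0=-J-1-\log_2L,\qquad l_1=J-\log_2V,\\
\omega_l=\min\big\{1,\,2^{(l-l_0)/p},\,2^{(l_1-l)/2}\big\}.
\end{gather*}
If $Q\in\F_l$, then $2^{l-J}\av v_Q\le v\le2^{l+1+J}\av v_Q$ on $E_Q^J$. The upper bound and \eqref{V2} give $d_Q\le2^{(l-l_0)/p}$. The lower bound allows us to use Lemma \ref{lem:key} with $t=2^{l-J}$. Together these yield, for every $R\in\D$,
\[
\sum_{Q\in\F_l,\,Q\subset R}v(Q)d_Q\le4\Lambda V\omega_l\,v(R).
\]
By H\"older's inequality for sums and the first claim of Lemma \ref{lem:key},
\begin{equation}\label{packing}
\sum_{Q\in\F_l,\,Q\subset R}v(Q)d_Q^{1/J}\le4\Lambda V\omega_l^{1/J}v(R).
\end{equation}

If $R\in\F_l$, then $\|f\|_{\varphi_\beta(v),R}\ge2^l/K$, and so $v(R)\le\int_R\varphi_\beta(K2^{-l}|f|)v$. Therefore
\begin{equation}\label{top}
2^lv(R)\le K\pi_l\int_R\varphi_\beta(|f|)v,\qquad\pi_l:=\big(1+\log^+(K2^{-l})\big)^\beta.
\end{equation}
For $t>0$, let $\mathcal R_t$ consist of the maximal cubes of $\{Q\in\F_l:\av u_{s,Q}>t\}$. They are disjoint and lie in $\{M_su>t\}$. By \eqref{packing} and \eqref{top},
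\begin{align*}
\sum_{Q\in\F_l}\alpha_Q\av u_{s,Q}d_Q^{1/J}\mu(Q)
&\le2^{l+1}\int_0^\infty\sum_{R\in\mathcal R_t}\ \sum_{Q\in\F_l,\,Q\subset R}v(Q)d_Q^{1/J}\,dt\\
&\le8\Lambda KV\omega_l^{1/J}\pi_l\int_0^\infty\Big(\int_{\{M_su>t\}}\varphi_\beta(|f|)v\Big)dt\\
&=8\Lambda KV\omega_l^{1/J}\pi_l\,\mathcal I.
\end{align*}

It remains to sum in $l$. Let $Y=J+\log(KL)$. Then $\pi_l\le c\,(Y+(l_0-l)^+)^\beta$, and hence
\begin{align*}
\sum_{l\le l_0}\omega_l^{1/J}\pi_l&\le c\sum_{l\le l_0}2^{-(l_0-l)/(pJ)}(Y+l_0-l)^\beta\le cJY^\beta,\\
\sum_{l>l_0}\omega_l^{1/J}\pi_l&\le cY^\beta\Big(1+(l_1-l_0)^++\sum_{l\ge l_1}2^{-(l-l_1)/(2J)}\Big)\\
&\le c\Big(J+\log^+\frac LV\Big)Y^\beta.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:max}
If $J\ge s'$, then $uv(\Omega)\le c\,\Gamma(J)\,\mathcal I$.
\end{lemma}

\begin{proof}
By monotone convergence we may restrict the union defining $\Omega$ to a finite family $\F$. Let $\mathcal P$ consist of those $P\in\F$ for which $k(Q)<k(P)$ whenever $Q\in\F$ and $Q\supsetneq P$. Given $Q\in\F$, the largest $P\in\F$ with $P\supset Q$ and $k(P)\ge k(Q)$ belongs to $\mathcal P$, and $\alpha_Q<2\alpha_P$. Hence
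\[
\Omega\subset\bigcup_{P\in\mathcal P}\big(P\cap\{v<2\alpha_P\}\big).
\]

Each layer $\mathcal P_l$ is $5$-Carleson. Indeed, let $P\subsetneq R$ be two of its cubes. Then $i=k(P)-k(R)\ge1$ and $\av v_P>2^{i-2}\av v_R$. For fixed $R$ and $i$ these cubes $P$ are disjoint, so their total measure is at most $2^{2-i}\mu(R)$. It remains to sum over $i\ge1$ and add $\mu(R)$.

For $i\ge0$, the set $P\cap\{2^{-i}\alpha_P\le v<2^{1-i}\alpha_P\}$ is contained in $E_P^{(i+1)J}$. Lemma \ref{lem:window} with $\rho=1$ now gives
\[
uv(\Omega)\le\sum_{i\ge0}2^{1-i}\sum_{P\in\mathcal P}\alpha_P\,u\big(E_P^{(i+1)J}\big)\le c\sum_{i\ge0}2^{-i}(i+1)^{1+\beta}\,\Gamma(J)\,\mathcal I.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:form}
Let $1\le q<s$ and $J\ge12(1/q-1/s)^{-1}$. Let $\Sp\subset\D$ be $\eta$-sparse, and let $G$ be a measurable set disjoint from $\Omega$. Then
\[
\sum_{Q\in\Sp}\alpha_Q\av{u\chi_G}_{q,Q}\,\mu(Q)\le\frac c{\eta^2}\,\Gamma(J)\,\mathcal I+\frac2\eta J2^{-J/2}\,uv(G).
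\]
\end{lemma}

\begin{proof}
We may assume that $\Sp$ is finite. Put
\[
G_{k,i}=G\cap\{2^{k+iJ}\le v<2^{k+(i+1)J}\}.
\]
On $G\cap Q$ we have $v\ge\alpha_Q$. So the sets $G_{k(Q),i}$ with $i\ge0$ cover $G\cap Q$, and
\begin{equation}\label{incl}
G_{k(Q),i}\cap Q\subset E_Q^{(i+1)J}.
\end{equation}
The sum in the statement is therefore at most $\sum_{i\ge0}\Sigma_i$, where
\[
\Sigma_i=\sum_{Q\in\Sp}\alpha_Q\av{u\chi_{G_{k(Q),i}}}_{q,Q}\,\mu(Q).
\]
By \eqref{incl} and Lemma \ref{lem:window}, $\Sigma_0\le c\eta^{-1}\Gamma(J)\mathcal I$.

Now let $i\ge1$. Define $\epsilon$, exponents $q<\rho<\xi<s$, and $\theta$ by
\[
3\epsilon=\frac1q-\frac1s,\qquad\frac1\rho=\frac1q-\epsilon,\qquad\frac1\xi=\frac1q-2\epsilon,\qquad\theta=\epsilon\xi'.
\]
Then $0<\theta\le\frac12$ and $\frac1\rho=\theta+\frac{1-\theta}\xi$. Since $1/\rho'\ge\epsilon$, $1/\xi'=1/\rho'+\epsilon$ and $J\ge4/\epsilon$, we also have
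\begin{equation}\label{param}
\rho'\le J/4,\qquad\rho'\le2\xi',\qquad J\theta/2\ge2\xi'.
\end{equation}
Let $\Sp^*$ be the union over $k$ of the sets of maximal cubes of $\{Q\in\Sp:k(Q)=k\}$. For $P\in\Sp^*$ write $h_P=u\chi_{G_{k(P),i}}$. Using $\av\cdot_{q,Q}\le\av\cdot_{\rho,Q}$ and applying \eqref{c3} for each $k$, we obtain
\[
\Sigma_i\le\frac{2\rho'}\eta\sum_{P\in\Sp^*}2^{k(P)}\av{h_P}_{\rho,P}\,\mu(P).
\]
For $a,b\ge0$ and $t\ge1$ we have $a^\theta b^{1-\theta}\le ta+t^{-\theta}b$; consider the cases $b\le ta$ and $b>ta$. With H\"older's inequality this gives
\[
\av{h_P}_{\rho,P}\le\av{h_P}_P^\theta\av{h_P}_{\xi,P}^{1-\theta}\le2^{iJ/2}\av{h_P}_P+2^{-iJ\theta/2}\av{h_P}_{\xi,P}.
\]
Cubes of $\Sp^*$ with the same value of $k(P)$ are disjoint. Hence
\[
\sum_{P\in\Sp^*}2^{k(P)}\av{h_P}_P\,\mu(P)\le\int_Gu\sum_{k:\,2^{k+iJ}\le v}2^k\le2^{1-iJ}uv(G).
\]
On the other hand, \eqref{incl} and Lemma \ref{lem:window} with exponent $\xi$ give
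\[
\sum_{P\in\Sp^*}2^{k(P)}\av{h_P}_{\xi,P}\,\mu(P)\le\frac c\eta(i+1)^{1+\beta}\,\Gamma(J)\,\mathcal I.
\]
By \eqref{param}, $\rho'2^{-iJ\theta/2}\le2\xi'4^{-i\xi'}\le2^{1-i}$. Altogether,
\[
\Sigma_i\le\frac J\eta2^{-iJ/2}uv(G)+\frac c{\eta^2}2^{-i}(i+1)^{1+\beta}\,\Gamma(J)\,\mathcal I.
\]
Summing over $i\ge1$ completes the proof.
\end{proof}

We now allow finitely many choices $(\D_\nu,K_\nu,\beta_\nu)$, $1\le\nu\le\nu_0$, of the data in Subsection \ref{sec:scheme}. The associated objects carry the index $\nu$.

\begin{prop}\label{prop}
Let $1\le q<s$ and $J_0=(1/q-1/s)^{-1}$. Let $h$ be a function such that, for every bounded $g$ with bounded support, there are $\eta$-sparse families $\Sp_\nu\subset\D_\nu$ with
\[
\Big|\int hg\Big|\le\sum_\nu\sum_{Q\in\Sp_\nu}\alpha_Q^\nu\av g_{q,Q}\,\mu(Q).
\]
Then $uv(\{|h|>v\})\le c\sum_\nu\Gamma_\nu(J_0)\,\mathcal I_\nu$, where $c$ depends only on $p$, $\eta$, $\nu_0$ and the $\beta_\nu$.
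\end{prop}

\begin{proof}
Note that $J_0\ge s'>1$. Take $J=c_0J_0$, with $c_0=c_0(\eta,\nu_0)\ge12$ so large that $2\nu_0\eta^{-1}J2^{-J/2}\le\frac12$. Let $G$ be a bounded measurable subset of $\{|h|>v\}\setminus\bigcup_\nu\Omega_\nu$ on which $u$ and $v$ are bounded. Testing with $g=u\chi_G\overline{\operatorname{sgn}h}$ and applying Lemma \ref{lem:form}, we get
\[
uv(G)\le\int_G|h|u\le c\sum_\nu\Gamma_\nu(J)\,\mathcal I_\nu+\frac12uv(G).
\]
The last term is finite and can be absorbed. Such sets $G$ exhaust $\{|h|>v\}\setminus\bigcup_\nu\Omega_\nu$ up to a null set, and the sets $\Omega_\nu$ are controlled by Lemma \ref{lem:max}.
\end{proof}

\subsection{Proofs of the upper bounds}

\subsubsection{Proof of Theorems \ref{thm:main} and \ref{thm:X}(a)}
Suppose first that \eqref{sparse} holds with $A(t)=t^q$. Apply Proposition \ref{prop} to the function $f/\lambda$, with $h=T(fv)/(c_T\lambda)$, $K_\nu=1$ and $\beta_\nu=0$. For every weight $u$ and every $s>q$ we obtain
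\begin{equation}\label{FS}
\left\|\frac{T(fv)}v\right\|_{L^{1,\infty}(uv)}\le c_{p,\ell,\eta}\,c_T\,V\left(\Big(\frac1q-\frac1s\Big)^{-1}+\log^+\frac LV\right)\int|f|\,v\,M_su.
\end{equation}
For general $A$, \eqref{kappa} lets us use \eqref{FS} with $q=\rho_1$ and $s=\rho_3$, and with $2\kappa_uc_T$ in place of $c_T$. By \eqref{Ms}, inequality \eqref{mixed} then holds with
\[
C\lesssim c_T\kappa_u[u^r]_{A_1}^{1/r}\,V\Big([u^r]_{A_\infty}+\log^+\frac LV\Big).
\]
In $\R^n$ this is \eqref{refined}. Since $V\lesssim L$ and $V\log^+(L/V)\le L$, we get \eqref{clean} in both settings.

Finally, $M$ is dominated by a multiple of the sum of the dyadic maximal operators $M^{\D}$ of the adjacent systems. For $K=1$ and $\beta=0$ we have $\Omega=\{M^{\D}(fv)>v\}$. So the claim about $M$ follows from Lemma \ref{lem:max} and \eqref{Ms}.\qed

\subsubsection{Proof of the estimates in Theorems \ref{thm:comm} and \ref{thm:X}(b)}
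By homogeneity, assume that $\lambda=1$ and that each $b_i$ has norm one. Write $W=[u^r]_{A_\infty}$. By \eqref{kappa}, H\"older's inequality, and Lemma \ref{lem:osc} with $t=(1/\rho_1-1/\rho_2)^{-1}\simeq W$,
\[
\big\|g|b-b_Q|_{\sigma'}\big\|_{A,Q}\lesssim\kappa_uW^{\beta-\beta_\sigma}\av g_{\rho_2,Q}.
\]
Combine this with \eqref{sparseb} and the second estimate of Lemma \ref{lem:osc}. We find that $h=T_{\bf b}(fv)$ satisfies the hypothesis of Proposition \ref{prop} with $q=\rho_2$, $s=\rho_3$ and
\[
\nu=(j,\sigma),\qquad\D_\nu=\D_j,\qquad\beta_\nu=\beta_\sigma,\qquad K_\nu\simeq\kappa_uV^{\beta_\sigma}W^{\beta-\beta_\sigma}.
\]
Since $J_0\simeq W$ and $V\lesssim L$,
\begin{align*}
\Gamma_\nu(J_0)&\lesssim\kappa_uL^{\beta_\sigma}W^{\beta-\beta_\sigma}\cdot LW\cdot\big(W+\log(\kappa_uL)\big)^{\beta_\sigma}\\
&\le\kappa_uWL^{1+\beta}\big(W+\log(\kappa_uL)\big)^\beta.
\end{align*}
By \eqref{Ms}, $\mathcal I_\nu\lesssim[u^r]_{A_1}^{1/r}\int\varphi_\beta(|f|)uv$. This proves \eqref{mixedb} with the constant \eqref{cleanb}.\qed

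\subsection{Proofs of the lower bounds}\label{sec:lower}
The examples combine two known devices. One is a weight with a peak in each of many consecutive dyadic blocks, as in \cite{LLOR}. The other is a power weight $v$ together with a weight $u$ that is small on the support of $f$, as in \cite{OPR16}. We give $v$ peaks as well, with heights chosen so that all the blocks contribute to one level set.

For $k\ge1$ let
\[
I_k=[4^k,2\cdot4^k],\qquad t_k(x)=2\cdot4^{-k}\big|x-\tfrac32\cdot4^k\big|,
\]
so that $I_k=\{t_k\le1\}$. Call an interval $I$ \emph{short} if $|I|<\operatorname{dist}(I,0)$, and \emph{long} otherwise. A short interval meets at most one $I_k$, and $|x|$ varies on it by a factor of at most $2$. A long interval lies in $[-R,R]$ with $R=2|I|$. For $V\ge1$ put $v_0(x)=|x|^{1/V-1}$.

\begin{lemma}\label{lem:glue}
Let $\phi_k:(0,1]\to[1,\infty)$ be nonincreasing functions with $\phi_k(1)=1$ and $\frac1t\int_0^t\phi_k\le E\phi_k(t)$ for $0<t\le1$. Let $\phi=\phi_k\circ t_k$ on each $I_k$, and $\phi=1$ elsewhere. Then $[v_0\phi]_{A_1}\lesssim EV$. In particular, taking $V=1$, we have $[\phi]_{A_1}\lesssim E$.
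\end{lemma}

We call the $\phi_k$ the \emph{profiles} of $\phi$.

\begin{proof}
Extend $\phi_k$ by $1$ for $t>1$. The hypothesis then holds for all $t>0$. Let $I$ be a short interval that meets $I_k$, and let $t=\sup_It_k$. By monotonicity,
\[
\av\phi_I\le\frac2t\int_0^t\phi_k\le2E\phi_k(t)\le2E\essinf_I\phi.
\]
Since $v_0$ varies by a factor of at most $2$ on a short interval, this settles the short case. If $I$ is long, then $v_0\phi\ge R^{1/V-1}$ on $I$, while
\[
\int_Iv_0\phi\le2VR^{1/V}+E\sum_{4^k\le R}4^{k/V}\lesssim EVR^{1/V}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:sharp}(a)}
Put
\[
\delta=16^{-W},\qquad a=W/N,\qquad D=\lfloor\log_4(L/V)\rfloor,\qquad k_1=V(W+D).
\]
Note that $0\le D\le V$. Let $F_k=\{t_k\le\delta\}$, so that $|F_k|=\delta4^k$.

\emph{The weight $u$.} Let $w$ have all its profiles equal to $W/\delta$ for $t\le\delta$ and to $1/t$ for $t>\delta$. Lemma \ref{lem:glue} applies with $E=4W$, so $[w]_{A_1}\lesssim W$. Define
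\[
u^r=\vartheta w,\qquad\vartheta(x)=\min\{1,\max\{|x|,a\}\}.
\]
Since $a\le\vartheta\le1$, we have $[u^r]_{A_1}\le a^{-1}[w]_{A_1}\lesssim N$.

On at least a quarter of any interval $I$ we have $|x|\ge\frac12\sup_I|x|$. Hence $\av\vartheta_I\ge\frac18\sup_I\vartheta$. Moreover $\vartheta w=\vartheta+(w-1)$, and so $u^r(I)\ge\frac18w(I)\sup_I\vartheta$. Consequently
\[
\int_IM(u^r\chi_I)\le[w]_{A_1}w(I)\sup_I\vartheta\le8[w]_{A_1}u^r(I),
\]
that is, $[u^r]_{A_\infty}\lesssim W$.

\emph{The weight $v$.} Let $\psi$ have profiles $\min\{t^{-1/2},4^{W-k/V}\}$ for $k\le VW$, and $1$ for larger $k$. Lemma \ref{lem:glue} applies with $E=2$, so $v_1=v_0\psi$ satisfies $[v_1]_{A_1}\lesssim V$. Let $\zeta=4^{W-k/V}$ on $F_k$ for $VW<k\le k_1$, and $\zeta=1$ elsewhere. Put $v=v_1\zeta$. Since $4^{-D}\le\zeta\le1$, we have $[v]_{A_1}\lesssim4^DV\le L$.

We claim that $\int_IM(v\chi_I)\lesssim Vv(I)$ for every interval $I$. This is clear whenever $v_1(I)\le3v(I)$, and in particular when $\zeta=1$ on $I$.

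Suppose that $I$ is long. If it meets $F_k$ with $VW<k\le k_1$, then it contains, up to endpoints, a component of $I_k\setminus F_k$. On that component $v=v_0$, so $v_1(F_k)\le2v(I\cap I_k)$. Summing in $k$ gives $v_1(I)\le3v(I)$.

Suppose that $I$ is short and meets one of these sets $F_k$. Then $v$ is comparable on $I$ to a constant multiple of $\zeta$. By the weak type $(1,1)$ inequality for $M$,
\[
\int_IM(\zeta\chi_I)\le4^{-D}|I|+c\int_{4^{-D}}^1\frac{\zeta(I)}t\,dt\lesssim(1+D)\zeta(I)\lesssim V\zeta(I).
\]
This proves the claim, and so $[v]_{A_\infty}\lesssim V$.

Since $t_k^{-1/2}\ge4^W$ on $F_k$, the construction gives
\begin{equation}\label{values}
u=(W/\delta)^{1/r}\quad\text{and}\quad\tfrac124^{W-k}\le v\le4^{W-k}\qquad\text{on }F_k,\quad1\le k\le k_1.
\end{equation}

\emph{The operator.} The dyadic intervals $Q_k=[0,2\cdot4^k)$ form a $\frac12$-sparse family, and $|Q_k|/|F_k|=2/\delta$. Let
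\[
Tg=h\sum_{k=1}^{k_1}\Big(\frac1{|Q_k|}\int_{Q_k}g\Big)\chi_{F_k},\qquad h=\frac{2/\delta}{A^{-1}(2/\delta)}\simeq\delta^{1/r-1}W^{\gamma/r}.
\]
Jensen's inequality gives $\av g_{F_k}\le A^{-1}(2/\delta)\|g\|_{A,Q_k}$. Hence $T\in\mathcal T_A$.

Take $fv=a^{-1}\chi_{[0,a]}$. Then $\int fuv=a^{1/r}$. By \eqref{values}, for $1\le k\le k_1$,
\[
\frac{T(fv)}v\ge\frac h2\,4^{-W}\ \text{ on }F_k,\qquad uv(F_k)\ge\frac124^W\delta^{1-1/r}W^{1/r}.
\]
Therefore
\[
C\ge\tfrac14k_1h\,\delta^{1-1/r}(W/a)^{1/r}\simeq W^{\gamma/r}N^{1/r}V(W+D),
\]
which is the required bound.

If $r=1$ and $\gamma=0$, then $h=1$. In that case, on each $F_k$, the function $T(fv)$ is bounded by $\pi H(fv)$ and by the dyadic maximal function of $fv$. This gives the last assertion.\qed

\subsubsection{Proof of Theorem \ref{thm:sharp}(b)}
Let $Q$ be an interval, and let $h\ge0$ be supported in $Q$ with $\av h_{r',Q}\le1$. The operator $g\mapsto(|Q|^{-1}\int_Qg)h$ belongs to $\mathcal T_A$. Concentrating $fv$ where $u$ is close to its essential infimum on $Q$, we get
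\begin{equation}\label{test}
\|h/v\|_{L^{1,\infty}(uv)}\le C_v|Q|\essinf_Qu,\qquad v\in A_1.
\end{equation}
If $r=1$, the choice $v=1$, $h=\chi_Q$ gives $u\in A_1$.

Let $r>1$. Take $v=1$, $E=Q\cap\{u>t\}$ and $h=(|Q|/|E|)^{1/r'}\chi_E$. Then \eqref{test} gives $|E|/|Q|\le(C_1\essinf_Qu/t)^r$. Integrating in $t$ shows that $u^{r-1}\in A_1$.

We may therefore take $v=u^{r-1}$, $E=Q\cap\{u\le t\}$ and $h=\av{u^r\chi_E}_Q^{-1/r'}v\chi_E$. Now \eqref{test} reads $\av{u^r\chi_E}_Q^{1/r}\le C_v\essinf_Qu$. Letting $t\to\infty$ gives $u^r\in A_1$.\qed

\subsubsection{Proof of the optimality in Theorem \ref{thm:comm}}
Implicit constants here depend on $p>1$ and $m$. Let $V,W$ be positive integers. Let $F_k$ and $u=w$ be as in the proof of Theorem \ref{thm:sharp}(a), so that $[u]_{A_1}\lesssim W$. Put
\[
Y=V^{1+m}(W+\log V)^m,\qquad k_0=1+\lfloor V\log_4Y\rfloor,\qquad j_1=\lfloor(p-1)VW\rfloor.
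\]
Consider the indices $k=k_0+j$ with $j_1/2\le j\le j_1$. There are at least $(p-1)VW/2$ of them, and each satisfies $k\gtrsim V(W+\log V)$.

Let $\psi$ have profile $\min\{t^{-1/2},4^{j/((p-1)V)}\}$ for these $k$, and $1$ for all others. Put $v=v_0\psi^{1-p}$. By Lemma \ref{lem:glue},
\[
[v]_{A_p}\le[v_0]_{A_1}[\psi]_{A_1}^{p-1}\lesssim V.
\]
For the chosen indices we have $v\simeq4^{-k}4^{k_0/V}\simeq4^{-k}Y$ on $F_k$, and hence $uv(F_k)\simeq WY$.

Take $b=\log|x|$ and $f=\chi_{[4^{-V},1]}$, so that $\int fv=\frac34V$. For $x$ in any of these sets $F_k$,
\[
H_b^m(fv)(x)=\frac1\pi\int\frac{(\log x-\log y)^m}{x-y}f(y)v(y)\,dy\gtrsim Vk^m4^{-k}\gtrsim v(x).
\]
So, for some $\lambda\simeq1$, the left side of \eqref{mixedb} is $\gtrsim VW^2Y$, while the integral on the right is $\lesssim V$. The constant is therefore $\gtrsim W^2V^{1+m}(W+\log V)^m$.\qed

\section{Sparse domination and applications of the main results}\label{sec:appl}

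Calder\'on--Zygmund operators satisfy \eqref{sparse} with $A(t)=t$, see \cite{LN19}. More generally, let $A$ be a submultiplicative Young function with complementary function $\bar A$. Then $\bar A$-H\"ormander operators satisfy \eqref{sparse}, and their commutators satisfy \eqref{sparseb}; see \cite{IR20} and \cite[Section 4]{IR22}, where spaces of homogeneous type are included. Our theorems apply to all these operators whenever $A\in B_\rho$ for every $\rho>r$. In particular we have the following.

\begin{cor}\label{cor}
Let $T$ be $M$ or a Calder\'on--Zygmund operator on $\R^n$, and let $1\le p<\infty$. For $u\in A_1$ and $v\in A_p$,
\[
\left\|\frac{T(fv)}v\right\|_{L^{1,\infty}(uv)}\le c_{n,p,T}\,[u]_{A_1}[u]_{A_\infty}[v]_{A_p}\|f\|_{L^1(uv)}.
\]
\end{cor}

For Calder\'on--Zygmund operators, the case $u=1$, $p=1$ is the theorem of Os\k{e}kowski mentioned in the introduction. Inequality \eqref{FS}, in which $u$ is arbitrary, is a mixed inequality of Fefferman--Stein type. See \cite{BCP22,ABP26} for other two-weight estimates of this kind.

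Now let $T_\Theta$ be the rough singular integral with kernel $\Theta(x/|x|)|x|^{-n}$, where $\Theta\in L^\infty(\mathbb S^{n-1})$ has mean zero. By \cite{CCDO17}, for every $q>1$ it satisfies \eqref{sparse} with $A(t)=t^q$ and $c_T\le c_nq'\|\Theta\|_\infty$. (The cubes can be taken in fixed adjacent lattices by enlarging them.) Applying \eqref{FS} and \eqref{Ms} with $r=1$, $q=\rho_1$ and $s=\rho_3$, we obtain
\[
\left\|\frac{T_\Theta(fv)}v\right\|_{L^{1,\infty}(uv)}\le c_{n,p}\|\Theta\|_\infty[u]_{A_1}[u]_{A_\infty}^2[v]_{A_p}\|f\|_{L^1(uv)}.
\]

\subsection{Three conjectures on the maximal operator}
The examples below are on the line and use the notation of Subsection \ref{sec:lower}.

\subsubsection{Two $A_1$ weights}
By Corollary \ref{cor}, and Theorem \ref{thm:sharp}(a) with $N=W$ and $L=V$, the sharp bound in Sawyer's inequality is $[u]_{A_1}^2[v]_{A_1}$, both for $M$ and for $H$. The bound $[u]_{A_1}[v]_{A_1}$ conjectured in \cite{OPR16} fails, even when $[v]_{A_1}$ stays bounded.

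\subsubsection{The case $u=1$}
It was also conjectured in \cite{OPR16} that $C\le c_n[v]_{A_p}$ for the dyadic maximal operator when $u=1$. Corollary \ref{cor} gives this linear bound with a constant that depends also on $p$. That dependence cannot be removed, as we now show.

Let $p\ge2$ be an integer and $V=4^p$. For $1\le j\le p-1$ and $(j-1)V<k\le jV$, put $\zeta=4^{-j}$ on $F_k'=\{t_k\le1/j\}$. Put $\zeta=1$ elsewhere, and let $v=v_0\zeta$.

On a short interval, $\sup v\le2V\inf v$. On a long interval $I$ we have $\av v_I\lesssim V\inf_Iv_0$. Since $4^x-1\le3x$ on $[0,1]$, we also have
\[
\av{\zeta^{-\frac1{p-1}}}_I\le1+\frac1{|I|}\sum_{4^k\le2|I|}\frac{3\cdot4^k}{p-1}\le1+\frac8{p-1}.
\]
Hence $[v]_{A_p}\lesssim V$, with an absolute constant.

On $F_k'$ we have $v\simeq4^{-k}$, and the dyadic maximal function of $\chi_{[0,1]}$ is at least $\frac124^{-k}$. Moreover $v(F_k')\simeq1/j$. Taking $fv=\chi_{[0,1]}$ gives $C\gtrsim V\log p\gtrsim[v]_{A_p}\log p$.

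\subsubsection{Beyond $A_\infty$}
Li, Ombrosi and P\'erez \cite{LOP19} conjectured that if \eqref{mixed} holds for $M$ with a weight $v$ and $u=1$, then it holds with the same $v$ and every $u\in A_1$. This is false, so the hypothesis $v\in A_\infty$ cannot be weakened in that way.

Let $F_k''=\{t_k\le k^{-2}\}$. Put $v=4^{-k}$ on $F_k''$ and $v=1$ elsewhere. The Fefferman--Stein inequality $\lambda w(\{Mg>\lambda\})\lesssim\int|g|Mw$ from \cite{FS71}, applied with $w=1$ and with $w=\chi_{F_k''}$, gives
\[
\lambda\,v(\{Mg>\lambda v\})\lesssim\int|g|\Big(1+\sum_kM\chi_{F_k''}\Big)\lesssim\int|g|.
\]
The last step holds because, for each $x$, we have $M\chi_{F_k''}(x)\le2k^{-2}$ for all but at most two values of $k$. Thus \eqref{mixed} holds with $u=1$.

Now let $u$ have all its profiles equal to $t^{-1/2}$. Then $u\in A_1$ by Lemma \ref{lem:glue}, and $uv(F_k'')=2/k$. Since $M\chi_{[0,1]}\ge v/2$ on every $F_k''$, the left side of \eqref{mixed} is infinite for $f=\chi_{[0,1]}$ and $\lambda=\frac14$.

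\begin{thebibliography}{99}

\bibitem{ABP26} R. Ayala, F. Berra and G. Pradolini, Mixed weak type inequalities for pairs of weights related to the Hardy--Littlewood maximal function, Calder\'on--Zygmund operators and their commutators. arXiv:2608.13377.

\bibitem{BCP22} F. Berra, M. Carena and G. Pradolini, Mixed inequalities of Fefferman--Stein type for singular integral operators. arXiv:2203.04360.

\bibitem{CRR20} M. Caldarelli and I. P. Rivera-R\'ios, A sparse approach to mixed weak type inequalities. Math. Z. 296 (2020), 787--812.

\bibitem{CCDO17} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, A sparse domination principle for rough singular integrals. Anal. PDE 10 (2017), 1255--1284.

\bibitem{CUMP05} D. Cruz-Uribe, J. M. Martell and C. P\'erez, Weighted weak-type inequalities and a conjecture of Sawyer. Int. Math. Res. Not. 2005, no. 30, 1849--1871.

\bibitem{FS71} C. Fefferman and E. M. Stein, Some maximal inequalities. Amer. J. Math. 93 (1971), 107--115.

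\bibitem{FN19} D. Frey and Z. Nieraeth, Weak and strong type $A_1$--$A_\infty$ estimates for sparsely dominated operators. J. Geom. Anal. 29 (2019), 247--282.

\bibitem{HK12} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space. Colloq. Math. 126 (2012), 1--33.

\bibitem{HP13} T. Hyt\"onen and C. P\'erez, Sharp weighted bounds involving $A_\infty$. Anal. PDE 6 (2013), 777--818.

\bibitem{HPR12} T. Hyt\"onen, C. P\'erez and E. Rela, Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type. J. Funct. Anal. 263 (2012), 3883--3899.

\bibitem{IR20} G. H. Iba\~nez-Firnkorn and I. P. Rivera-R\'ios, Sparse and weighted estimates for generalized H\"ormander operators and commutators. Monatsh. Math. 191 (2020), 125--173.

\bibitem{IR22} G. Iba\~nez-Firnkorn and I. P. Rivera-R\'ios, Mixed weak type inequalities in euclidean spaces and in spaces of homogeneous type. arXiv:2207.12986.

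\bibitem{LLOR} A. K. Lerner, K. Li, S. Ombrosi and I. P. Rivera-R\'ios, On the sharpness of some quantitative Muckenhoupt--Wheeden inequalities. arXiv:2310.06718.

\bibitem{LN19} A. K. Lerner and F. Nazarov, Intuitive dyadic calculus: the basics. Expo. Math. 37 (2019), 225--265.

\bibitem{LOP19} K. Li, S. Ombrosi and C. P\'erez, Proof of an extension of E. Sawyer's conjecture about weighted mixed weak-type estimates. Math. Ann. 374 (2019), 907--929.

\bibitem{MW77} B. Muckenhoupt and R. L. Wheeden, Some weighted weak-type inequalities for the Hardy--Littlewood maximal function and the Hilbert transform. Indiana Univ. Math. J. 26 (1977), 801--816.

\bibitem{NS24} Z. Nieraeth and C. B. Stockdale, Endpoint weak-type bounds beyond Calder\'on--Zygmund theory. arXiv:2409.08921.

\bibitem{OPR16} S. Ombrosi, C. P\'erez and J. Recchi, Quantitative weighted mixed weak-type inequalities for classical operators. Indiana Univ. Math. J. 65 (2016), 615--640.

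\bibitem{OR23} S. Ombrosi and I. P. Rivera-R\'ios, Endpoint mixed weak type extrapolation. arXiv:2301.10648.

\bibitem{RR26} I. P. Rivera-R\'ios, On entropy and Orlicz endpoint estimates and the dual Muckenhoupt--Wheeden estimate. arXiv:2609.39812.

\bibitem{S85} E. Sawyer, A weighted weak type inequality for the maximal function. Proc. Amer. Math. Soc. 93 (1985), 610--614.

\end{thebibliography}
\end{document}
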